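\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}

\title[Aryan's extension of the Landau--Gonek formula]{A short proof of Aryan's extension of the Landau--Gonek formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aryan's extension of the Landau--Gonek formula to pairs of zeros, in its full range and with corrected main terms. The sum over pairs is written as an integral along two lines far outside the critical strip. There all the off-diagonal terms are bounded by one convergent series. The same two lemmas give the companion formula for the Fej\'er kernel. All results are unconditional.
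\end{abstract}

\maketitle

\section{\bf Introduction.}

In the half-plane $\Re(s)>1$ the Riemann zeta function satisfies
\[
-\frac{\zeta'}{\zeta}(s)=\sum_{n=1}^{\infty}\frac{\Lambda(n)}{n^s},
\]
and the coefficients $\Lambda(n)$ can be read off from its non-trivial zeros $\rho=\beta+i\gamma$, which we count with multiplicity. Indeed, Landau \cite{Lan} showed that
\[
\sum_{0<\gamma<T}x^{\rho}=-\frac{T}{2\pi}\Lambda(x)+O_x(\log T)\qquad(x>1),
\]
and Gonek \cite{Go} made the dependence on $x$ explicit.

Aryan \cite{Ar} weighted each term of this sum by a smooth count of the zeros near $\rho$. He found that the new sum also detects numbers built from two primes. To state his formula, let $T$ be large and put
\[
L=\log T,\qquad \Delta=\frac TL,\qquad
\omega(s)=\frac{1}{\sqrt\pi\,\Delta}\,e^{(s-1/2-iT)^2/\Delta^2}.
\]
The gamma factor enters through
\[
\Omega(t)=\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{it}2\Big)-\log\pi,
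\qquad
\ell_j=\int_{-\infty}^{\infty}\omega(\tfrac12+it)\,\Omega(t)^j\,dt .
\]
By Stirling's formula, $\ell_1=\log(T/2\pi)+O(L^{-2})$ and $\ell_2=\log^2(T/2\pi)+O(L^{-1})$.

Extend $\Lambda$ to the positive rationals by setting $\Lambda(1/n)=\Lambda(n)/n$, and $\Lambda(a)=0$ if neither $a$ nor $1/a$ is an integer. For a weight $g$ with $g(y)=g(1/y)$ and a rational $x\ge1$, define
\begin{equation}\label{main-term}
\cM_g(x)=\sum_{ab=x}\Lambda(a)\Lambda(b)g(a)-\ell_1\Lambda(x)\big(g(1)+g(x)\big)+\ell_2\,g(1)\mathbf 1_{x=1},
\end{equation}
where $a,b$ run over the positive rationals. Explicitly, for distinct primes $p,q$ and $i,j\geq1$,
\begin{align*}
\cM_g(p^iq^j)&=\log p\log q\,\big(g(p^i)+g(q^j)\big),\\
\cM_g(p^i/q^j)&=q^{-j}\log p\log q\,\big(g(p^i)+g(q^j)\big),\\
\cM_g(p^i)&=-\ell_1\log p\,\big(g(1)+g(p^i)\big)\\
&\qquad+\log^2p\,\Big(\sum_{0<h<i}g(p^h)+\sum_{h\ge1}\frac{g(p^h)+g(p^{i+h})}{p^h}\Big),\\
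\cM_g(1)&=2\sum_{n=1}^\infty\frac{\Lambda^2(n)}{n}g(n)+\ell_2\,g(1),
\end{align*}
and $\cM_g(x)=0$ for all other $x\geq1$.

\begin{theorem}\label{gauss}
Fix $0<\alpha<1$. Let $M=\alpha\sqrt{\log T}$, let $g(y)=e^{-\log^2y/(4M^2)}$, and put
\[
S(x)=4\pi^{3/2}M\sum_{\rho}x^{\rho}\sum_{\rho'}\omega(\rho')\,e^{M^2(\rho'-\rho)^2}.
\]
\begin{enumerate}
\item[(i)] Fix $0<\epsilon<1$ and suppose that $\alpha<\epsilon/2$. Uniformly for $x=r/d$ with integers $1\le d<r<T^{1-\epsilon}$,
\[
S(x)=\cM_g(x)+O(1/T).
\]
\item[(ii)] For each fixed $0<\eta<\min(1,1/\alpha-1)$,
\[
S(1)=\cM_g(1)+O(T^{-\eta}).
\]
\end{enumerate}
\end{theorem}

\begin{Rem}
This is \cite[Theorem 1.1]{Ar}, with the same ranges, the same error term in (i), and a power saving instead of $O(1)$ in (ii). We refer throughout to the arXiv text of \cite{Ar}, whose main terms need four corrections.
\begin{itemize}
\item The factor $2\pi^{3/2}M$ must be $4\pi^{3/2}M$.
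\item The main term at $x=p^i/q^j$ is not zero.
\item At $x=p^i$ one needs $\ell_1$ in place of $\log T$, and the sum over $0<h<i$ must be included. Our sum over $h\geq1$ is the term $O(1/p)$ there.
\item At $x=1$ the sum $\sum_\rho\omega(\rho)\log\gamma$ must be $2\pi\sum_\rho\omega(\rho)\log(|\gamma|/2\pi)$, which is $\ell_2+o(1)$ by the Riemann--von Mangoldt formula.
\end{itemize}
For instance, Theorem \ref{gauss} shows that the printed formula fails at $x=6$ and at $x=3/2$. In part (ii) we have read the condition $M<\sqrt{\log T}$ of \cite{Ar} as saying that $\alpha<1$ is fixed. Proposition \ref{uniform} supplies uniformity up to $M=\sqrt{\log T}$ as well.
\end{Rem}

The proof in \cite{Ar} applies one explicit formula to each of the two zeros. It then counts the near-diagonal terms in several ranges, and proves a third formula of Landau type, with a logarithmic weight, to handle the gamma factor. The closest later work is that of Fazzari and Gerspach. They treat prime-power twists under the Riemann hypothesis in \cite{FG1}, and twisted $n$-level correlations unconditionally in \cite{FG2}. The latter follows Rudnick and Sarnak \cite{RS}, again with an explicit formula for each zero. It requires compact Fourier support and saves one logarithm over the main term, so it does not contain Theorem \ref{gauss}.

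We write $S(x)$ instead as a double integral over the two lines
\[
\Re(s)=\frac12\pm\frac1{2\alpha}.
\]
These lie outside the critical strip exactly when $\alpha<1$. Going this far out costs a factor $T$ in the Gaussian kernel. In return, the Dirichlet series converge fast enough to save $(r/\Delta)^k$ off the diagonal, for any $1<k<1/\alpha$. This one estimate gives both ranges in the theorem. The gamma factor is simply the first coefficient of the series. No formula of Landau type is needed, no sum is truncated or split into ranges, and the only estimate for primes is $\Lambda(n)\le\log n$.

Double contour integrals for sums over pairs of zeros were used by Conrey and Snaith \cite[\S4]{CS}, who keep the contours inside the strip and assume the ratios conjecture. Our choice of lines is a form of Rankin's trick. The two lemmas below are standard in kind; the first is the usual starting point for explicit formulas.

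\subsection{\bf The Fej\'er kernel}
Aryan's second formula has a main term of the same shape.

\begin{theorem}\label{fejer}
Fix $0<\alpha<1$, and put $Q=T^\alpha$,
\[
W(z)=\Big(\frac{Q^{z/2}-Q^{-z/2}}{z}\Big)^2,\qquad g(y)=\max\big(0,\log Q-|\log y|\big).
\]
Uniformly for $x=r/d$ with integers $1\le d\le r\le T^{1-\alpha}L^{-3}$,
\[
2\pi\sum_\rho\omega(\rho)x^\rho\sum_{\rho'}W(\rho'-\rho)=\cM_g(x)+O(1/T).
\]
\end{theorem}

The prime number theorem, with its classical error term, gives $\sum_{n\le y}\Lambda^2(n)/n=\frac12\log^2y+O(1)$. Integrating this against $dy/y$ over $[1,Q]$, we find
\[
\cM_g(1)=\alpha L\log^2(T/2\pi)+\tfrac13(\alpha L)^3+O(L).
\]
Division by $2\pi(\alpha L)^2$ yields Aryan's unconditional form of a theorem of Montgomery \cite{Mo}.

\begin{corollary}
For fixed $0<\alpha<1$,
\[
\sum_{\rho}\omega(\rho)\sum_{\rho'}
\bigg(\frac{\sinh\big(\frac\alpha2(\rho-\rho')L\big)}{\frac\alpha2(\rho-\rho')L}\bigg)^2
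=\frac{L}{2\pi}\Big(\frac1\alpha+\frac\alpha3\Big)-\frac{\log2\pi}{\pi\alpha}+O\Big(\frac1L\Big).
\]
\end{corollary}

\begin{Rem}
Theorem 1.3 of \cite{Ar} is stated for $r<T^{1-\alpha}L^{-5}$, with error $O(T^{\alpha-1})$ for $x>1$ and $O(1)$ for $x=1$. Apart from misprints, its main terms differ from ours by a sign at $x=p^i$ and by missing secondary terms at $x=p^i$ and $x=1$. For the untwisted sum, Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh \cite{BGST} later adapted Montgomery's method to give an unconditional asymptotic formula with a sharp cut-off and general kernels.
\end{Rem}

\section{\bf Two lemmas and the proofs of the main formulas}

We write $s=\sigma+it$. Implied constants may depend on the fixed parameters. A quantity is \emph{negligible} if it is $O(T^{-A})$ for every fixed $A$.

The entire function $\xi(s)=(s-1)\pi^{-s/2}\Gamma(1+s/2)\zeta(s)$ has the $\rho$ as its zeros and satisfies $\xi(s)=\xi(1-s)$. We have $\xi'/\xi=G+\zeta'/\zeta$, where
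\[
G(s)=\frac1{s-1}-\frac12\log\pi+\frac12\frac{\Gamma'}{\Gamma}\Big(1+\frac s2\Big),
\qquad G(\tfrac12+it)+G(\tfrac12-it)=\Omega(t).
\]
The poles of $G$ are at $1,-2,-4,\dots$, with residues $\pm1$. For $T/4\le|t|\le2T$ and $|\sigma|\le3\Delta$, Stirling's formula gives
\begin{equation}\label{stirling}
G(s)\ll L,\qquad G'(s)=\frac1{2s}+O(T^{-2}),\qquad G''(s)\ll T^{-2}.
\end{equation}

Given $c>1$, let $\cC$ be the pair of lines $\sigma=c$ and $\sigma=1-c$. We write $\int_\cC\cdots dt$ for the sum of the two integrals over $-\infty<t<\infty$. Put $D=\xi'/\xi$ on the right line and $D=-\xi'/\xi$ on the left line. By the functional equation, on both lines
\begin{equation}\label{series}
D(s)=\sum_a\lambda_a(s)a^{-s},\qquad \lambda_a(s)=-\Lambda(a)\quad(a\ne1),
\end{equation}
with the following conventions:
\[
\begin{array}{lll}
\text{on the right line,}& a=1,2,3,\dots,& \lambda_1(s)=G(s);\\[2pt]
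\text{on the left line,}& a=1,\frac12,\frac13,\dots,& \lambda_1(s)=G(1-s).
\end{array}
\]
When a contour is moved, $\lambda_1$ keeps the formula belonging to its original line. For fixed $c$, and $a=m^{\pm1}$ with $m$ a positive integer, we have on $\cC$
\begin{equation}\label{coeff}
\lambda_a(s)a^{-s}\ll m^{-c}\log\big(m(|t|+2)\big).
\end{equation}

\begin{lemma}\label{residue}
If $f$ is entire and $f(s)\ll(1+|t|)^{-2}$ for $1-c\le\sigma\le c$, then
\[
2\pi\sum_\rho f(\rho)=\int_\cC f(s)D(s)\,dt.
\]
\end{lemma}

\begin{proof}
Apply the residue theorem to $f\xi'/\xi$ on the rectangle $1-c\le\sigma\le c$, $|t|\le U$. Let $U\to\infty$ through heights at which $\xi'/\xi\ll\log^2U$ on the horizontal sides; such heights exist by \cite[Lemma 12.2]{MV}.
\end{proof}

\begin{lemma}\label{osc}
Let $f$ be holomorphic, with $|f|\le B$, on the rectangle $|\sigma|\le2\Delta$, $|t-T|\le T/2$. For $|\sigma_0|\le\Delta$ and $y>0$,
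\[
\int_{T/2}^{3T/2}\omega(\sigma_0+it)f(\sigma_0+it)\,y^{it}\,dt
\ll B\big(e^{-\Delta|\log y|}+e^{-L^2/4}\big).
\]
\end{lemma}

\begin{proof}
On the rectangle, $\omega(s)\ll\Delta^{-1}e^{-(t-T)^2/\Delta^2}$. Write $y^{it}=y^{s-\sigma_0}$ and move the segment a distance $\Delta$, to the left if $y\geq1$ and to the right if $y<1$. The new segment gives the first term. The two horizontal sides give the second.
\end{proof}

We shall also use the fact that $\int_{-\infty}^\infty\omega(\sigma+it)\,dt=1$ for every $\sigma$.

\begin{proof}[Proof of Theorem \ref{gauss}]
In part (ii) take $r=d=1$. Put
\[
c=\frac12+\frac1{2\alpha},\qquad K(z)=2\sqrt\pi\,Me^{M^2z^2}.
\]
On any vertical line, with $v=\Im z$, the Gaussian integral gives
\begin{equation}\label{inversion}
\frac1{2\pi}\int_{-\infty}^\infty K(z)y^z\,dv=g(y).
\end{equation}
If $|\Re z|\le 2c-1=1/\alpha$, it also gives
\begin{equation}\label{cost}
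\frac1{2\pi}\int_{-\infty}^\infty|K(z)|\,dv=e^{M^2(\Re z)^2}\le T.
\end{equation}

We have $S(x)=2\pi\sum_{\rho,\rho'}\omega(\rho')x^\rho K(\rho-\rho')$. Apply Lemma \ref{residue} to both sums, writing $s$ for the variable that replaces $\rho'$ and $s+z$ for the one that replaces $\rho$, and insert \eqref{series}. Everything converges absolutely. Hence $S(x)$ is the sum, over the four choices of lines for $s$ and $s+z$, and over the corresponding $a=m^{\pm1}$ and $b=n^{\pm1}$, of
\[
I(a,b)=\frac1{2\pi}\iint\omega(s)K(z)\,x^{s+z}\,
\frac{\lambda_a(s)}{a^{s}}\,\frac{\lambda_b(s+z)}{b^{s+z}}\,dt\,dv.
\]
By \eqref{coeff} and the Gaussian decay of $\omega$ and $K$, we may restrict any collection of these integrals to
\begin{equation}\label{box}
|t-T|\le T/2,\qquad |v|\le T/4,
\end{equation}
at a negligible total cost. As a function of $t$, the factor $x^{s+z}a^{-s}b^{-s-z}$ is a constant multiple of $y^{it}$, where $y=x/(ab)$.

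\medskip
\emph{The terms with $y\ne1$.}
Apply Lemma \ref{osc} to $f(s)=\lambda_a(s)\lambda_b(s+z)$, using \eqref{stirling}, and then integrate over $v$ using \eqref{cost}. Since $|x^{s+z}|\le x^c$, these terms contribute a negligible amount plus $O(TE)$, where
\[
E=\sum_{y\ne1}\Big(\frac{x}{mn}\Big)^{c}\log(mT)\log(nT)\,e^{-\Delta|\log y|}.
\]

If $s$ and $s+z$ lie on the same line, then $y$ is $r/(dmn)$ or $rmn/d$. This is a ratio of distinct positive integers, one of which is at most $r$. So $|\log y|\ge1/(2r)$, and this part of $E$ is negligible.

If they lie on opposite lines, then $y=rm/(dn)$, after exchanging the names of $m$ and $n$ if necessary. Put $h=dn-rm\ne0$, so that
\[
\frac1y-1=\frac h{rm},\qquad \frac{x}{mn}=\frac{y}{m^2},\qquad
\log(nT)\ll\log(mT)\log(2|h|).
\]
Fix $k$ with $1<k<2c-1$. With $u=|\log y|$ we have $|1/y-1|\le ue^u$, and therefore
\[
\Big(\frac{\Delta|h|}{rm}\Big)^k y^c e^{-\Delta u}\le(\Delta u)^ke^{-(\Delta-k-c)u}\ll1.
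\]
As $m$ and $h$ determine $n$, we obtain
\begin{equation}\label{off}
E\ll\Big(\frac r\Delta\Big)^k\sum_{m\ge1}\frac{\log^2(mT)}{m^{2c-k}}
\sum_{h\ne0}\frac{\log(2|h|)}{|h|^k}\ll L^2\Big(\frac r\Delta\Big)^k.
\end{equation}
In part (i) choose $2/\epsilon<k<1/\alpha$. Then $TE\ll T^{1-\epsilon k}L^{k+2}\ll1/T$. In part (ii) choose $1+\eta<k<1/\alpha$. Then $TE\ll T^{1-k}L^{k+2}\ll T^{-\eta}$.

\medskip
\emph{The terms with $y=1$.}
Now $x^{s+z}a^{-s}b^{-s-z}=a^z$. If $a,b\ne1$, the pair $(a,b)$ determines its lines, and \eqref{inversion} shows that the unrestricted integral is
\[
I(a,b)=\Lambda(a)\Lambda(b)g(a).
\]
These terms give the sum in \eqref{main-term}.

At most four integrals remain, those with $(a,b)=(1,x)$ or $(x,1)$. Restrict them to \eqref{box} and move the segments to $\Re s=\frac12$ and $\Re z=0$. No pole is crossed and the horizontal sides are negligible. Adding over the choices of lines turns each $\lambda_1$ into $\Omega$. For $x>1$ the pair $(1,x)$ therefore gives $-\ell_1\Lambda(x)g(1)$, up to a negligible error.

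For the pair $(x,1)$ we use $\Omega(t+v)=\Omega(t)+v\Omega'(t)+O(v^2/T^2)$ and $\Omega'(t)\ll1/T$, which follow from \eqref{stirling}. By \eqref{inversion} and its derivative with respect to $\log y$,
\[
\frac1{2\pi}\int_{-T/4}^{T/4}\Omega(t+v)K(iv)x^{iv}\,dv
=\Big(\Omega(t)+\frac{i\log x}{2M^2}\,\Omega'(t)\Big)g(x)+O(T^{-2}).
\]
If $x>1$ we integrate this against $-\Lambda(x)\omega(\frac12+it)$. Since $g(x)\log^2x\ll M^2$, the result is $-\ell_1\Lambda(x)g(x)+O(1/T)$. If $x=1$ we integrate it against $\Omega(t)\omega(\frac12+it)$ and get $\ell_2\,g(1)+O(1/T)$. These are the remaining terms of \eqref{main-term}.
\end{proof}

The Fej\'er kernel decays too slowly for the restriction $|v|\le T/4$. We therefore evaluate the inner sum first, as in \cite{Ar}, by a classical residue calculation.

\begin{proof}[Proof of Theorem \ref{fejer}]
The function $F(s)=\sum_{\rho'}W(\rho'-s)$ is entire, and $F(s)\ll Q^2\log(|t|+2)$ for $-1\le\sigma\le2$. Since $W$ is even, Lemma \ref{residue} with $c=3$ gives, in this strip,
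\[
F(s)=H(s)+H(1-s),\qquad H(s)=\frac1{2\pi i}\int_{(3)}W(w-s)\frac{\xi'}{\xi}(w)\,dw.
\]
We have
\[
W(z)=\frac{Q^z-2+Q^{-z}}{z^2}=\int_{-\infty}^{\infty}g(e^u)e^{uz}\,du.
\]
By Fourier inversion, $\zeta'/\zeta$ contributes $-\sum_n\Lambda(n)g(n)n^{-s}$ to $H(s)$. In the integral containing $G$, the part with numerator $Q^{s-w}-2$ vanishes on moving the line to the right. For the part with numerator $Q^{w-s}$, move the line to the left through the negative odd integers. When $T/2\le|t|\le3T/2$, the pole at $w=s$ gives $G(s)\log Q+G'(s)$, and the poles of $G$ give $O(Q^{1-\sigma}/T^2)$ in total.

Now take $c=1+1/L$. By \eqref{stirling} we have $G'(s)+G'(1-s)\ll T^{-2}$. So for $s\in\cC$ with $|t-T|\le T/2$,
\begin{equation}\label{inner}
F(s)=\big(G(s)+G(1-s)\big)g(1)-\sum_b\Lambda(b)g(b)b^{-s}+O(Q/T^2),
\end{equation}
where $b=n^{\pm1}$ with $1<n<Q$.

By Lemma \ref{residue}, the left side in the theorem equals $\int_\cC\omega(s)x^sF(s)D(s)\,dt$. On $\cC$ we have $x^s\ll x$, and the series \eqref{series} is $O(\log(T+|t|))$ even with absolute values inside. Thus the range $|t-T|>T/2$ is negligible, and the error in \eqref{inner} contributes $O(xQL/T^2)=O(1/T)$.

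Multiply out \eqref{series} and \eqref{inner}. If $y=x/(ab)\ne1$, then $y$ is a ratio of distinct positive integers, one of which is at most $rQ\le T/L^3$. Hence $\Delta|\log y|\ge L^2/2$, and these terms are negligible in total by Lemma \ref{osc}.

In the $O(Q)$ terms with $ab=x$, move the segment to $\sigma=\frac12$ as before. Up to a negligible error, a pair with $a,b\ne1$ gives $\Lambda(a)\Lambda(b)g(b)$. For $x>1$ the pairs $(x,1)$ and $(1,x)$ give $-\ell_1\Lambda(x)g(1)$ and $-\ell_1\Lambda(x)g(x)$. For $x=1$ the pair $(1,1)$ gives $\ell_2\,g(1)$. The total is $\cM_g(x)$.
\end{proof}

Both theorems are now proved. We end with a supplement in which $\alpha$ may tend to $1$. Only here do we need deeper information about the zeros, namely two classical results.
\begin{itemize}
\item Ingham's estimate \cite[Theorem 9.19(B)]{Ti}: uniformly for $\frac12\le\sigma\le1$, the number of zeros with $\beta\ge\sigma$ and $|\gamma|\le3T$ is $O(T^{3(1-\sigma)/(2-\sigma)}L^5)$.
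\item A consequence of the Vinogradov--Korobov region \cite[\S6.19]{Ti}: for large $T$, every zero with $|\gamma|\le3T$ has $|2\beta-1|\le1-L^{-3/4}$.
\end{itemize}

\begin{prop}\label{uniform}
With $S$ and $g$ defined in terms of $M$ as in Theorem \ref{gauss}, we have $S(1)=\cM_g(1)+o(1)$ uniformly for $1\le M\le\sqrt{\log T}$.
\end{prop}

\begin{proof}
Fix a smooth even function $\phi$ that equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $[-\frac13,\frac13]$. Put $g_1(e^u)=g(e^u)\phi(u/L)$, $g_2=g-g_1$ and $K_j(z)=\int g_j(e^u)e^{uz}\,du$. Then $K=K_1+K_2$.

Integration by parts gives $K_1(z)\ll_A LT^{|\Re z|/3}(1+|z|)^{-A}$ for every $A$. The proof of Theorem \ref{gauss}(ii) therefore applies to $K_1$ and $g_1$, with $c=k=2$ and with $O(LT)$ in place of the bound $T$ in \eqref{cost}. By \eqref{off}, $K_1$ contributes $\cM_{g_1}(1)+O(L^5/T)$ to $S(1)$. This is $\cM_g(1)+o(1)$, because $g(n)\le n^{-1/16}$ for $n\ge T^{1/4}$.

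For $\delta=|\Re z|\le1$, three integrations by parts give
\[
(1+|z|)^3K_2(z)\ll\int_{L/4}^\infty u^3e^{\delta u-u^2/(4L)}\,du\ll
\begin{cases}L^3T^{-1/128}&\text{if }\delta\le\frac1{32},\\ L^4T^{\delta^2}&\text{always.}\end{cases}
\]
There are $O(\log(|t|+2))$ ordinates in $[t,t+1]$. Hence the pairs with $|\beta-\beta'|\le\frac1{32}$ contribute $o(1)$ to $\sum|\omega(\rho')K_2(\rho-\rho')|$. So do the pairs with $|\gamma'|>2T$ or $|\gamma-\gamma'|>T$. Put $\delta_\rho=|2\beta-1|$, so that $|\beta-\beta'|\le\max(\delta_\rho,\delta_{\rho'})$. Since $\omega(\rho')\ll L/T$, the other pairs contribute
\[
\ll\frac{L^6}{T}\sum_{|\gamma|\le3T,\ \delta_\rho>1/32}T^{\delta_\rho^2}.
\]
By Ingham's estimate and the symmetry of the zeros, the number of terms with $\delta_\rho\ge\delta$ is
\[
\ll T^{1-2\delta/(3-\delta)}L^5\le T^{1-\delta^2-\delta(1-\delta)/2}L^5.
\]
Divide $[\frac1{32},1-L^{-3/4}]$ into $O(L)$ intervals of length at most $1/L$. The contribution is then $O\big(L^{12}\exp(-L^{1/4}/64)\big)=o(1)$.
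\end{proof}

\end{document}
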